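\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Flag-transitive point-imprimitive $2$-designs with $\lambda$ at most eleven}
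\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the parameters of all flag-transitive point-imprimitive $2$-$(v,k,\la)$ designs with $\la\leq 11$, and identify the designs themselves except when $(v,k,\la)=(96,20,8)$. The number of points is always $15$, $16$, $36$, $45$ or $96$. This was known for $\la\leq4$, and it is false for $\la=12$. The same methods exclude the family of parameters, indexed by Fermat primes, that was left open in Montinaro's study of prime $\la$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} $\D=(\mathcal P,\mathcal B)$ is a set $\mathcal P$ of $v$ points with a set $\mathcal B$ of $k$-subsets, called blocks, such that any two points lie in exactly $\la$ blocks. We always require $2<k<v$. There are $b$ blocks in all and $r$ through each point, and $\D$ is \emph{symmetric} if $r=k$. A group of automorphisms is \emph{flag-transitive} if it is transitive on incident point--block pairs, and \emph{point-imprimitive} if it preserves a nontrivial partition of $\mathcal P$.

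Devillers and Praeger \cite[Theorem 1.1]{DP2} proved that exactly eleven designs with $\la\leq4$ admit a group with both properties, and that they have $15$, $16$, $36$, $45$ or $96$ points. We find the exact range of $\la$ in which these five numbers suffice.

\begin{theorem}\label{t:main}
Let $\D$ be a $2$-$(v,k,\la)$ design with $\la\leq11$ admitting a flag-transitive point-imprimitive group of automorphisms. Then $v\in\{15,16,36,45,96\}$, and one of the following holds:
\begin{enumerate}[(a)]
\item $\la\leq4$ and $\D$ is one of the eleven designs of \cite[Theorem 2]{DP1};
\item $(v,k,\la)=(16,6,6)$ or $(16,6,8)$;
\item $\D$ is isomorphic to the $2$-$(36,8,10)$ design of Construction~\ref{c:36};
\item $\D$ is isomorphic to the $2$-$(45,12,8)$ design of Construction~\ref{c:45};
\item $(v,k,\la)=(96,20,8)$.
\end{enumerate}
Each of these parameter triples occurs.
\end{theorem}

The bound $11$ cannot be raised, since there are flag-transitive point-imprimitive $2$-$(64,28,12)$ designs \cite[Theorem 1.1]{GM}. The designs in (b) are known: they are among the fourteen examples with $k=6$ classified by Zhan and Zhou (see \cite[Section 1]{DP1}). In case (e) we construct an example, but we have not determined how many there are.

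Our second result concerns prime values of $\la$.

\begin{theorem}\label{t:fermat}
Let $q+1>3$ be a Fermat prime. Then no $2$-$(q^2(q+2),\,q(q+1),\,q+1)$ design admits a flag-transitive point-imprimitive group of automorphisms.
\end{theorem}

\subsection{Earlier work and parameters}

Higman and McLaughlin \cite{HM} showed that there are no flag-transitive point-imprimitive designs with $\la=1$. The case $\la=2$ was settled in \cite{DLPX}, and the cases $\la=3,4$ in \cite{DP1,DP2}. For general $\la$ one has $k\leq2\la^2(\la-1)$, by \cite[Theorem 1]{DP1}.

More is known for symmetric designs. By Mandi\'c and \v Suba\v si\'c \cite[Theorem 1]{MS} and Montinaro \cite[Theorem 1.1]{M1}, a symmetric example with $\la\leq10$, or with $k>\la(\la-3)/2$, has $\la\leq4$.

The closest result for non-symmetric designs is in Montinaro's preprint \cite[Theorem 1.1]{M2}. It states that an example with $\la$ prime is one of the two $2$-$(16,6,2)$ designs, or the $2$-$(45,12,3)$ design, or has the parameters of Theorem~\ref{t:fermat}. Existence in the last case is left open there and deferred to a later paper. Combined with that statement, Theorem~\ref{t:fermat} leaves just three designs with $\la$ prime. Our two theorems are proved without using \cite{M2}. One reason is that the version known to us quotes the bound of \cite{DP1} for $v$ rather than for $k$, and we have not checked whether this affects its proof.

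\begin{problem}
Classify the flag-transitive point-imprimitive $2$-$(96,20,8)$ designs up to isomorphism. Decide whether the inequality $k\leq\la(\la+1)$, which holds for $\la\leq11$ by Theorem~\ref{t:main}, holds for every $\la$.
\end{problem}

We follow the notation of \cite{DP2}.

\begin{hypothesis}\label{h}
\begin{enumerate}[(a)]
\item $\D$ is a $2$-$(v,k,\la)$ design. We put $t=r/\la=n/m$ in lowest terms, and $g=\la/m=\gcd(r,\la)$.
\item $G$ is flag-transitive on $\D$ and preserves a partition $\C$ of $\mathcal P$ into $d>1$ classes of size $c>1$. The kernel of $G$ on $\C$ is $K$, and $D=G^{\C}$.
\item $(\alpha,B)$ is a flag and $\Delta$ is the class of $\alpha$. We put $L=G_\Delta^\Delta$, $X=G_B^{\C}$, $\ell=|B\cap\Delta|$, $y=\ell-1$ and $s=k/\ell$.
\end{enumerate}
\end{hypothesis}

Thus the classes meeting $B$ form an $X$-orbit of length $s$. The pointwise stabiliser of $\Delta$ in a subgroup $N$ is written $N_{(\Delta)}$. Note that $L/K^\Delta$ is a quotient of $D_\Delta$.

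Section~\ref{s:methods} contains results valid for all $\la$, and Section~\ref{s:ex} contains the examples. The two theorems are proved in Sections~\ref{s:small} and~\ref{s:fermat}. We use no machine computation, but we rely on the lists of primitive groups of degree less than $2500$ in \cite{RD} (see also \cite[Appendix B]{DM}) and on the lists of maximal subgroups in \cite{Atlas}.

\section{General methods}\label{s:methods}

Assume Hypothesis~\ref{h}. The first lemma collects parts of \cite[Lemmas 4 and 5]{DP1} and \cite[Lemma 2.1]{DP2}.

\begin{lemma}\label{l:par}
We have $t=(v-1)/(k-1)>1$ and $r\geq k$. There is a positive integer $x$ such that
\[
c=yt+1,\qquad d=xt+1,\qquad k=xc+\ell,\qquad xy<\la .
\]
Moreover $\ell\mid k$, $\ \ell^2\mid c^2\la$, $\ k\mid vr$ and $k\mid\la\ell(x+1)(x+\ell)$.
\end{lemma}

It follows that $m$ divides $x$ and $y$, that $n$ divides $c-1$ and $d-1$, and that $2\leq\ell<c$ and $2\leq s<d$.

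A $G$-invariant partition whose classes meet every class of $\C$ in exactly one point will be called a \emph{mirror} of $\C$. Passing to a mirror interchanges $c$ with $d$ and $x$ with $y$. So $B$ meets $k/(x+1)$ classes of a mirror, each in $x+1$ points.

\begin{lemma}\label{l:orb}
\begin{enumerate}[(a)]
\item If $\Gamma\subseteq\mathcal P\setminus\{\alpha\}$ is $G_\alpha$-invariant, then $|\Gamma|=t|B\cap\Gamma|$.
\item All nontrivial subdegrees of $L$ and of $D$ are divisible by $n$. In particular $L$ is $2$-transitive if $y=1$, and $D$ is $2$-transitive if $x=1$.
\item If $L$ is $3$-transitive, then $c-2$ divides $\la(\ell-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting incidences between $\Gamma$ and the blocks through $\alpha$ gives $\la|\Gamma|=r|B\cap\Gamma|$. For (b), apply (a) to subsets of $\Delta$ and to unions of classes, noting that $\gcd(n,c)=1$. In (c), every $3$-subset of $\Delta$ lies in $\la(\ell-2)/(c-2)$ blocks.
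\end{proof}

Part (a) of the next result refines \cite[Proposition 2.3]{DP2}. Its proof uses a variant of the quotient design of Camina and Zieschang \cite{CZ}.

\begin{proposition}\label{p:N}
Let $N$ be a normal subgroup of $G$ whose orbits are the classes of $\C$. Let $u$ be the common length of the $N_\alpha$-orbits on the blocks through $\alpha$, let $\ell_0$ be the common length of the $N_B$-orbits on $B$, and put $a=u\ell/\ell_0$.
\begin{enumerate}[(a)]
\item We have $u\mid a\mid g$, $\ r/a\geq s$ and $|N:N_B|=ac/\ell$. The number of $N$-orbits on blocks is $b'=rd/(as)$. The index $|D:X|$ divides $b'$, with equality if $N=K$.
\item The integer $n$ divides $u|L:N^\Delta|$. If $N^\Delta$ is $2$-transitive, then $n$ divides $u$.
\item If $N_{(\Delta)}\ne1$, then $N_{(\Delta)}\not\leq N_B$, and so $u>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $cu=|N:N_{\alpha,B}|=|N:N_B|\,\ell_0$, which gives the index and hence $b'$. All blocks in an $N$-orbit meet the same $s$ classes. A class meets $cr/\ell$ blocks, and two classes are both met by $c^2\la/\ell^2$ blocks. So the $N$-orbits form a $2$-design on $\C$, possibly with repeated blocks, with replication number $r/a$ and index $\la c/(a\ell)$. Therefore $a$ divides $\gcd(r,\la c)=g$, and Fisher's inequality gives $r/a\geq s$. Finally $b'=|G:G_BN|$ and $|D:X|=|G:G_BK|$.

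(b) Let $\Gamma$ be a $G_\alpha$-orbit in $\Delta\setminus\{\alpha\}$. It splits into $j$ orbits of $N_\alpha$ of equal length, where $j$ divides $|L:N^\Delta|$. There are $u|\Gamma|/t$ incidences between $\Gamma$ and the $N_\alpha$-orbit of $B$, and this number is a multiple of $|\Gamma|/j$. Hence $n\mid uj$.

(c) Suppose that $N_{(\Delta)}\leq N_B$. Being normal in $G_\Delta$, the group $N_{(\Delta)}$ then fixes every block meeting $\Delta$. If one of its elements moved a point $\gamma$ to $\gamma'\neq\gamma$, then all $c\la/\ell>\la$ blocks through $\gamma$ that meet $\Delta$ would contain $\gamma'$. This is impossible.
\end{proof}

Suppose now that $L$ and $D$ are primitive, that $K\neq1$, and that $L$ is affine of degree $c=p^f$. The \emph{translation group} is the set $N$ of elements of $K$ that induce a translation on every class. It is an elementary abelian normal $p$-subgroup of $G$. A minimal normal subgroup of $G$ contained in $K$ induces on $\Delta$ a product of isomorphic simple groups containing $\Soc(L)$, so it lies in $N$. Hence $N$ is transitive on each class.

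For this group $N_\alpha=N_{(\Delta)}$, and $u$ and $\ell_0$ are powers of $p$. By Proposition~\ref{p:N}(c), $u=1$ if and only if $|N|=c$. The idea of obtaining a mirror from a centraliser, used below, comes from \cite[Section 3]{DP2}.

\begin{proposition}\label{p:aff}
In this situation, suppose that $u=1$. Then $K$ is faithful on $\Delta$, and the following hold.
\begin{enumerate}[(a)]
\item If $\ell_0=\ell$, then each nontrivial $h\in N$ fixes the blocks of exactly $\la d/s$ orbits of $N$, and exactly $\la$ of these orbits consist of blocks meeting $\Delta$. In particular $s\mid\la d$.
\item One of the following occurs:
\begin{enumerate}[(i)]
\item $G/N$ embeds in $\GL_f(p)$ by conjugation, so that $dr$ divides $|\GL_f(p)|$;
\item $D$ is affine and $p\mid d$;
\item $G$ has a normal subgroup $S$, isomorphic to a minimal normal subgroup of $D$, whose orbits form a mirror of $\C$;
\item $K=N$, and $n$ divides $|D:\overline S|$ for a nonabelian minimal normal subgroup $\overline S$ of $D$.
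\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $N$ is abelian and regular on each class, $C_K(N)=N$. As $K_{(\Delta)}$ centralises $N$, it is trivial.

(a) A block through $\alpha$ is fixed by $h$ if and only if it contains $\alpha^h$. Each $N$-orbit of blocks meeting $\Delta$ has exactly one member through $\alpha$. So every class is met by $\la$ of the orbits in question, while each orbit meets $s$ classes.

(b) If $C_G(N)=N$, then (i) holds. Otherwise $C_G(N)$ has a subgroup $R\unlhd G$ such that $R\cap K=N$ and $\overline S=R^{\C}$ is minimal normal in $D$. If $\overline S$ is abelian, then either (ii) holds, or $R=N\times S$ and (iii) holds.

Let $\overline S$ be nonabelian, and put $S=R'$. Since $[K,R]\leq N\leq Z(R)$, the three subgroups lemma gives $[K,S]=1$. If $S$ is intransitive on points, then $S_\Delta^\Delta=1$ because $L$ is primitive, and (iii) holds. If $S$ is transitive, then $K$ is semiregular, so $K=N$. As $R_\alpha$ is trivial on $\Delta$, the index $|L:N^\Delta|$ divides $|G:R|=|D:\overline S|$. Now (iv) follows from Proposition~\ref{p:N}(b).
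\end{proof}

\section{Examples}\label{s:ex}

In the first three constructions the blocks form one orbit of a flag-transitive group $G$. By the count in Lemma~\ref{l:orb}(a), they form a $2$-design with $r/\la=t$ as soon as $|\Gamma|=t|B\cap\Gamma|$ for each $G_\alpha$-orbit $\Gamma\ne\{\alpha\}$. Imprimitivity is evident in each case.

\begin{construction}\label{c:16}
(a) Let $G$ consist of the pairs of permutations of equal sign in $S_4\times S_4$, acting on $\{1,2,3,4\}^2$. Let $B=\{(i,j): i\ne j,\ i,j\leq3\}$. Then $G_B\cong S_3$ is regular on $B$, and there are $48$ blocks. The suborbits have lengths $3,3,9$ and meet $B$ in $1,1,3$ points. This gives a $2$-$(16,6,6)$ design.

(b) Let $\mathcal P=\F_4\times\F_4$. To form a block, choose $j\in\F_4$ and $\omega\in\F_4\setminus\F_2$, and for each $i\neq j$ choose a coset of $\{0,\omega(i+j)\}$ in $\{i\}\times\F_4$. There are $64$ blocks. The translations of the individual classes, together with the maps $(i,z)\mapsto(\mu i^\sigma+\nu,\mu z^\sigma)$ with $\mu\neq0$ and $\sigma\in\mathrm{Aut}(\F_4)$, generate a flag-transitive group. The suborbits have lengths $3,12$ and meet a block in $1,4$ points. This gives a $2$-$(16,6,8)$ design.
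\end{construction}

\begin{construction}\label{c:36}
Let $T=\PSL_2(5)$ act on six points. A four-subgroup $E$ of $T$ has three orbits $R_1,R_2,R_3$ of length $2$. Its normaliser in $\PGL_2(5)$ induces $S_3$ on them, and the odd permutations come from outside $T$. Put
\[
G=\{(h,h')\in\PGL_2(5)^2: hT=h'T\},\qquad B=(R_1\times R_1)\cup(R_2\times R_2).
\]
Then $G_B=(E\times E).2$ is transitive on $B$. There are $225$ blocks, forming one orbit of $T\times T$. The suborbits have lengths $5,5,25$ and meet $B$ in $1,1,5$ points. This gives a $2$-$(36,8,10)$ design.
\end{construction}

\begin{construction}\label{c:45}
Let $\mathcal P=\F_3^2\times\F_5$ and $G=\AGL_2(3)\times\AGL_1(5)$. For a nonzero linear form $\varphi$ on $\F_3^2$, put
\[
B_\varphi=\{(z,w): w\ne0,\ \varphi(z)=w^2\},
\]
where $w^2=\pm1$ is read in $\F_3$. The blocks are the $120$ translates of these eight sets. The stabiliser of $B_\varphi$ contains the translations by $\ker\varphi$ and the map $(z,w)\mapsto(-z,2w)$, so it is transitive on $B_\varphi$. The suborbits have lengths $8,4,32$ and meet a block in $2,1,8$ points. This gives a $2$-$(45,12,8)$ design.
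\end{construction}

The last example is a union of two symmetric designs, each assembled from affine planes in the manner of Wallis and Sane (see \cite{CP}).

\begin{construction}\label{c:96}
A hyperoval of $\PG(2,4)$ has stabiliser $S_6$, in which the odd permutations are not linear. Take a transitive subgroup $\PGL_2(5)$. Its preimage in $\GaL_3(4)$ has the form $(C_3\times T).2$, with $A_5\cong T\leq\mathrm{SL}_3(4)$. Since $D_{10}$ has no quotient of order $3$, the group $T$ permutes six vectors $e_1,\dots,e_6$ representing the hyperoval. The stabiliser of this set of vectors in the preimage is $H=T.2$.

The points are the $96$ affine lines $z+\langle e_i\rangle$ of $\F_4^3$. For $w\in\F_4^3$ and $\sigma\in\F_4$, put
\[
B(j,w,\sigma)=\{z+\langle e_i\rangle : i\neq j,\ \det(e_i,e_j,z-w)=\sigma\}.
\]
For fixed $\sigma$ these sets form a $2$-$(96,20,4)$ design. Indeed, two parallel lines lie in four blocks, all with the same $j$. Lines with distinct directions $e_i,e_{i'}$ lie in one block for each $j\neq i,i'$. The five planes $\langle e_i,e_j\rangle$ through $e_j$ cover $\F_4^3$, so different values of $\sigma$ give disjoint sets of blocks.

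The group $T$ preserves each $\sigma$. The elements of $H\setminus T$ act by $\sigma\mapsto\delta\sigma^2$ for some $\delta\neq0$, and so interchange two values of $\sigma$. The blocks with these two values form a $2$-$(96,20,8)$ design, on which $\F_4^3{:}H$ is block-transitive. It is flag-transitive because $\langle e_j\rangle{:}T_{e_j}$ is transitive on $B(j,0,\sigma)$.
\end{construction}

\section{Designs with $\la$ at most eleven}\label{s:small}

By \cite[Theorem 1.1]{DP2}, we may assume Hypothesis~\ref{h} with $5\leq\la\leq11$. The results on symmetric designs quoted in the introduction show that $r>k$. For $\la=11$, note that $m=1$, and that $r=k$ reads $(11-xy)t=x+y+1$. This forces $t\in\{8,12\}$, so $k>\la(\la-3)/2$.

For each $\la$ and each pair $x,y$ with $xy<\la$, let $k$ run through the divisors of $\la\ell(x+1)(x+\ell)$, and put $t=(k-x-y-1)/(xy)$. We retain the cases where $c,d,r$ are integers, $t>1$, $r>k$, and Lemma~\ref{l:par} holds. The result is Table~\ref{t:par}. In the rows marked $y=1$, the symbol $[x]$ is followed by the values of $c=t+1$. In the rows marked $x=1$, the symbol $[y]$ is followed by the values of $d=t+1$. The other rows list $(c,d,k)$ for $x,y\geq2$.

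{\small
\begin{longtable}{|c|c|p{12.3cm}|}
\caption{Feasible parameters of non-symmetric designs}\label{t:par}\\
\hline
$\la$&&Parameters\\ \hline
5&$y=1$&[1] 4, 8, 10, 18, 28, 58; [2] 4, 14; [3] 6, 16, 66; [4] 12\\
&$x=1$&[2] 5, 14, 29; [3] 6, 66; [4] 12, 37\\
&&(21,21,45), (111,111,225)\\ \hline
6&$y=1$&[1] 4, 6, 10, 16, 22, 34, 70; [2] 8; [3] 6, 26; [4] 22; [5] 14, 50\\
&$x=1$&[2] 5, 8, 17; [3] 6, 26; [4] 7, 22; [5] 14, 50\\
&&(12,12,27), (21,21,45), (66,66,135)\\ \hline
7&$y=1$&[1] 4, 10, 12, 26, 40, 82; [2] 6, 20; [3] 4, 6, 18, 46; [4] 10, 52; [5] 8; [6] 16\\
&$x=1$&[2] 5, 20, 41; [3] 6, 18, 46; [4] 7, 17, 52; [5] 8; [6] 16, 65\\
&&(9,9,21), (21,21,45), (51,51,105), (27,40,84), (40,27,84)\\ \hline
8&$y=1$&[1] 4, 6, 10, 14, 22, 30, 46, 94; [2] 3, 5, 7, 11, 23; [3] 6, 10, 26, 106; [4] 7; [5] 6, 8, 22, 134; [6] 9, 37; [7] 18, 82\\
&$x=1$&[2] 5, 11, 23; [3] 6, 10, 26, 106; [4] 7; [5] 8, 134; [6] 9, 37; [7] 18, 82\\
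&&(6,6,15), (21,21,45), (15,22,48), (22,15,48)\\ \hline
9&$y=1$&[1] 4, 10, 16, 34, 52, 106; [2] 8, 26; [3] 6; [4] 4, 22; [5] 8, 50; [7] 10, 46; [8] 20\\
&$x=1$&[2] 5, 8, 17, 26, 53; [3] 6; [4] 7, 22, 67; [5] 8, 50; [6] 9; [7] 10; [8] 20, 101\\
&&(21,21,45), (39,39,81), (201,201,405), (11,16,36), (16,11,36), (33,65,135), (65,33,135)\\ \hline
10&$y=1$&[1] 4, 6, 8, 10, 18, 22, 28, 38, 58, 118; [2] 4, 14; [3] 6, 16, 26, 66; [4] 12; [5] 8; [7] 10, 34; [8] 56; [9] 22, 122\\
&$x=1$&[2] 5, 14, 29; [3] 6, 26, 66; [4] 7, 12, 37; [5] 8; [6] 9, 23; [7] 10, 34; [8] 11, 56; [9] 22, 122\\
&&(6,6,15), (21,21,45), (36,36,75), (111,111,225), (9,13,30), (28,19,60), (18,35,75), (35,18,75), (85,43,175), (52,52,160)\\ \hline
11&$y=1$&[1] 4, 10, 20, 42, 64, 130; [2] 10, 32; [3] 6, 14, 36, 146; [4] 16, 82; [5] 4, 8, 26, 92; [7] 6, 10, 28, 226; [8] 8; [9] 12; [10] 24\\
&$x=1$&[2] 5, 32, 65; [3] 6, 14, 146; [4] 7, 27, 82; [5] 8, 26, 92; [6] 9; [7] 10, 226; [8] 11; [9] 12; [10] 24, 145\\
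&&(15,15,33), (21,21,45), (81,81,165), (21,31,66), (64,43,132), (25,13,55), (57,113,231), (28,28,88), (39,96,198), (96,39,198)\\ \hline
\end{longtable}}

We refer to an entry as $(c,d)$, or as $(c,d,k)$ when needed. \emph{For the rest of this section we assume that $(v,k,\la)$ is not $(16,6,6)$, $(16,6,8)$ or $(96,20,8)$.}

\begin{lemma}\label{l:prim}
Each of $L$ and $D$ is primitive, and is affine or almost simple.
\end{lemma}

\begin{proof}
If $L$ or $D$ is imprimitive, then there are two nested invariant partitions, with class sizes $c_1<c_2$. Each of $c_1$, $c_2/c_1$ and $v/c_2$ is congruent to $1$ modulo $n$. So
\[
(n+1)^3\leq v<\la t^2\leq11n^2,
\]
and $n\leq7$. The only entries satisfying these inequalities are $(4,16,22)$ and $(6,36,44)$. Neither shares its values of $v$ and $k$ with another entry, so $L$ and $D$ are primitive.

By the O'Nan--Scott theorem, the only further type possible in these degrees is a subgroup of $S_e\wr S_2$ in product action, with $e\in\{5,6,7,8,9,10,14,21\}$. Lemma~\ref{l:orb}(b) then gives $n\mid2(e-1)$. This holds only for $D$ in the entry $(6,36,44)$. But then $|G|$ is prime to $11$, whereas $r=55$.
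\end{proof}

We treat first the designs with $K\ne1$, in which case $K^\Delta\geq\Soc(L)$.

\begin{lemma}\label{l:as}
If $K\neq1$ and $L$ is almost simple, then $\D$ is the design of Construction~\ref{c:36}.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{p:N} with $N=K$.

Suppose that $y=1$. Then $\Soc(L)$ is $2$-transitive, unless $c=28$ and $|L:\Soc(L)|=3$. The exception would give $27\mid3\la$, which fails for the entries with $c=28$. So $t\mid u\mid\la$ and $s\leq r/a\leq\la$. This leaves
\[
(c,d,k,\la)=(5,9,12,8),\quad(6,6,8,10),\quad(6,16,20,10),\quad(10,10,12,9).
\]
In each case the conditions $r/a\geq s$ and $b'\in\mathbb Z$ force $a=t$. Hence $\ell_0=2$ and $|K:K_B|=\binom c2$.

Suppose that $y\geq2$. Then $n'=n/\gcd(n,g)$ divides $|L:\Soc(L)|$. For the degrees in Table~\ref{t:par}, this index has a prime factor greater than $3$ only if $c=33$ or $129$, and there $n'$ is a power of $2$. So $n'$ has no prime factor greater than $3$. The entries with this property fall into four groups.
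\begin{itemize}
\item $c\in\{28,33,65,129,145,217,325,385,568,1441\}$. Here $n'\geq8>|L:\Soc(L)|$, which is impossible.
\item $c\in\{9,25,49,64,81\}$, or $c=16$ with $\la\in\{5,10\}$. Here $L$ is $3$-transitive, so Lemma~\ref{l:orb}(c) forces $c=9$ and $\la=7$. But then $n'=4>|L:\Soc(L)|$.
\item $(21,21)$ with $\la\in\{5,10\}$, $(36,8)$ with $\la=7$, and $(100,12)$ with $\la=11$. As $K_B$ is intransitive on $\Delta$, the socle of $L$ has a proper subgroup of index dividing $gc/\ell$, and hence dividing $70$, $42$ or $110$ respectively. Since $n$ divides $|L|$, the only possibility is $A_7$ acting on $21$ pairs. Its subdegrees are $10,10$. By Lemma~\ref{l:orb}(a), each of the three pairs in $B\cap\Delta$ then meets exactly one of the other two, which is absurd.
\item $(c,d,k,\la)=(6,6,15,10)$. Here $u=a=5$, $\ell_0=3$ and $|K:K_B|=10$.
\end{itemize}

Five cases remain. In each, $\ell_0=\ell$, and the $K$-orbit of $B\cap\Delta$ has length at least $|K:K_B|$. So $K_B$ is the full stabiliser of $B\cap\Delta$ in $K$. By Proposition~\ref{p:N}(c), $K$ is faithful on $\Delta$.

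The group $K$ has at most two inequivalent primitive actions of degree $c$. Since $D$ is primitive and $d>2$, its actions on all classes are equivalent. The fixed point sets of the point stabilisers of $K$ therefore form a mirror, on which $K$ acts as it does on $\Delta$.

The $k/(x+1)$ mirror classes meeting $B$ form a union of $K_B$-orbits of length $\ell$. For $(6,16,20)$ and $(6,6,15)$ we have $k/(x+1)=5$, which is not a multiple of $\ell$. In the other three cases the stabiliser of a pair must have at least two orbits of length $2$. This happens only for $K=\PSL_2(5)$ on six points.

So $(c,d,k,\la)=(6,6,8,10)$ and $B=(R_1\times C_1)\cup(R_2\times C_2)$, where $R_1,R_2$ are orbits of a four-subgroup of $K$. The kernel $K'$ on the mirror is nontrivial, since $vr=1800>6!$. By symmetry, $K'\cong\PSL_2(5)$ and $C_1,C_2$ are orbits of a four-subgroup of $K'$. The $(K\times K')$-orbit of $B$ has length $225=b$. Finally, all such sets $B$ are equivalent under $\PGL_2(5)^2$, which normalises $K\times K'$.
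\end{proof}

In the next three lemmas $K\neq1$ and $L$ is affine of degree $p^f$. The symbols $u,\ell_0,a,b'$ refer to the translation group $N$.

\begin{lemma}\label{l:two}
The entry is not $(4,4)$ or $(16,16)$.
\end{lemma}

\begin{proof}
For $(4,4)$, the number $r=3\la$ divides $|S_4\wr S_4|$, so $\la=9$. Then $u=1$, so $K$ is faithful on $\Delta$ and $|G|$ divides $24^2$. This contradicts $r=27$.

For $(16,16)$ we have $s=9$ and $\la\in\{6,9\}$. If $\la=9$, then $a=1$ and $b'=240$. If $\la=6$, then $a\ne1$ by Proposition~\ref{p:aff}(a), so $a=2$ and $b'=80$. Thus $|D:X|$ divides $240$, and so $D$ is affine.

As $X$ has an orbit of length $9$, it meets $\Soc(D)$ trivially. So $X$ embeds in $D_\Delta\leq\GL_4(2)$ with index dividing $15$. Now $9$ divides $|X|$ and $27$ does not divide $|D|$. Also an element of order $5$ in $D$ fixes only one class, so it preserves no $9$-set. Hence the index is $5$.

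The transitive subgroups of $\GL_4(2)$ of order divisible by $9$ are $\GL_2(4)$, $\GaL_2(4)$, $A_6$, $S_6$, $A_7$ and $A_8$. Only the first two have a subgroup of index $5$. So $X$ has a normal subgroup of order $3$ with a unique fixed class, and $X$ is the stabiliser of a $1$-space of $\F_4^2$. Its orbits have lengths $1,3,12$, a contradiction.
\end{proof}

\begin{lemma}\label{l:u1}
If $u=1$, then $\D$ is the design of Construction~\ref{c:45}.
\end{lemma}

\begin{proof}
We go through the alternatives of Proposition~\ref{p:aff}(b), for the remaining entries in which $c$ is a prime power.

(i) The number $dr$ divides $|\GL_f(p)|$ only for $(16,6)$ with $\la\in\{6,7\}$, and for $(64,10)$ with $\la=9$.

In the first case $|N_B|=\ell_0\in\{2,4\}$. So an element of order $5$ in $G_B$ centralises $N_B$. But elements of order $5$ in $\GL_4(2)$ fix no nonzero vector.

In the second case $|N_B|=8$. By Proposition~\ref{p:aff}(a), each nontrivial element of $N$ fixes the blocks of exactly one $N$-orbit missing $\Delta$. The stabilisers in $N$ of the blocks missing $\Delta$ therefore form a $G_\Delta$-invariant spread. Every translation plane of order $8$ is Desarguesian, so $G_\alpha\leq\GaL_2(8)$. This group has order not divisible by $r=81$.

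(ii) The entry is $(8,8)$, $(9,9)$, $(4,16)$, $(64,64)$ or $(81,81)$, with $s=5$, $7$, $11$, $33$ or $55$ respectively. In no case does $s$ divide $|D|$.

(iv) Here $D$ is almost simple, and $n$ divides $|D:\Soc(D)|$ only for the entry $(3,5)$. There $|G|$ divides $360$, whereas $r=16$.

(iii) If $S$ is nonabelian, then Lemma~\ref{l:as} applied to the mirror gives $c=6$, which is not a prime power. So $S$ is abelian, and by (ii) we may assume that $c$ and $d$ are coprime. Both $(c,d)$ and $(d,c)$ occur in Table~\ref{t:par} with the same $\la$. Interchanging $\C$ with its mirror if necessary, we have
\[
(c,d,\la)=(16,11,9),\quad(25,7,8),\quad(49,9,8)\quad\text{or}\quad(9,5,8).
\]
In each case $p\nmid\la$ and $\ell$ is a power of $p$, so $a=1$ and $|N_B|=\ell$.

In the first case $s=9$ does not divide $|\AGL_1(11)|$. In the second, $s=6$ does not divide $\la d$. In the third, $B$ meets $28$ mirror classes. These form four $N_B$-orbits, permuted transitively by $G_B$. But $G_B$ acts on the seven $N_B$-orbits of mirror classes through $\AGL_1(7)$, whose order is not divisible by $4$.

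In the last case, identify $\mathcal P$ with $\F_3^2\times\F_5$ so that $B$ misses the class $w=0$. It meets the other four classes in cosets of $N_B$. Since $x+1=2$, two cosets occur, twice each. The group $G_B$ induces the cyclic group of order $4$ on $\F_5\setminus\{0\}$, so the resulting pairs are $\{\pm1\}$ and $\{\pm2\}$. Hence every block is a translate of some $B_\varphi$. There are only $120=b$ such sets.
\end{proof}

\begin{lemma}\label{l:u2}
The case $u>1$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $u>1$, so that $p\mid\la$. We consider the possible entries in turn.

\smallskip
\emph{$(4,7)$, $(8,8)$ and $(16,46)$, with $\la=10$.} Here $D\geq A_d$; in the first two cases this is because $s=5$ divides $|D|$. So $|L:K^\Delta|\leq2$, and Proposition~\ref{p:N}(b) for $K$ gives $n\mid20$. But $n=3$, $7$ or $15$.

\smallskip
\emph{$(8,15)$ with $\la=6$, and $(8,36)$ with $\la\in\{8,10\}$.} Here $n=7$ divides $|D|$.

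If $d=15$, then $|D:X|$ divides $b'=35$, and $\Soc(D)$ is $A_7$, $A_8$ or $A_{15}$. The orbits of $X$ then have length $15$, or lengths $3$ and $12$. But $s=9$.

If $d=36$, then $|D:X|$ divides $48$ or $60$. The socle of $D$ is $\PSL_2(8)$, $\PSU_3(3)$, $\Sp_6(2)$, $A_9$ or $A_{36}$. None of these has a proper subgroup of such an index. So $X$ is transitive, a contradiction.

\smallskip
\emph{$(16,6)$ with $\la\in\{6,10\}$.} Here $a=u=2$ and $|N:N_B|=8$. Consider the subgroups $N_BN_{(\Delta')}$ for the five classes $\Delta'$ meeting $B$. Each has order $2|N_B|$, and their intersection is $N_B$. A Sylow $5$-subgroup of $G_B$ permutes them transitively and acts trivially on $N/N_B$. So they coincide, a contradiction.

\smallskip
\emph{$(64,10)$ with $\la=10$.} We apply Proposition~\ref{p:N} to $K$, writing $a_K$ for the corresponding value of $a$. Then $9$ divides $|L:K^\Delta|$, and $X$ has index $10/a_K$ in the stabiliser of the class missed by $B$.

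The group $D_\Delta$ is $A_9$ or $S_9$, or else has order dividing $144$ and unique minimal normal subgroup $C_3^2$. It has no subgroup of index $5$ or $10$. So $5$ divides $a_K$, and therefore divides $|K^\Delta|$. By the Frattini argument, $L/K^\Delta$ is a section of the normaliser $\GaL_1(16)\times\GL_2(2)$ of a Sylow $5$-subgroup of $\GL_6(2)$. Hence it is supersoluble. But $D_\Delta$ has no supersoluble quotient of order divisible by $9$.

\smallskip
\emph{$(25,7)$ with $\la=10$, and $(9,5)$ with $\la\in\{6,9\}$.} Here $\ell=p$, $c=p^2$ and $d=p+2$, and each block misses exactly one of the classes $\Delta_1,\dots,\Delta_d$. We work in the projective space of the dual $N^*$ of $N$. Let $V_i$ and $W_B$ be the annihilators of $N_{(\Delta_i)}$ and $N_B$.

The $V_i$ are lines spanning $N^*$. They are distinct, since $D$ is primitive and $|N|>c$. So $G$ induces on $N^*$ a group of order divisible by the prime $d$. As $d$ does not divide $|\GL_3(p)|$, the lines are not coplanar. They are not concurrent, since $G_{\Delta_i}$ is irreducible on $V_i$. As $D$ is $2$-transitive, they are therefore pairwise disjoint.

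We have $|W_B|=ap\leq p^3$, and $|W_B\cap V_i|=c/\ell_0$ whenever $B$ meets $\Delta_i$. Since $W_B$ cannot contain two disjoint lines, $\ell_0=p$. So $W_B$ meets $p+1$ of the lines $V_i$, each in one point, and these points span $W_B$. Either $u=p$ and $W_B$ is a line, or $u=9$ and $W_B$ is a plane.

Suppose that $u=p$, and let $B,B'$ miss distinct classes $\Delta_j,\Delta_{j'}$. Then $W_B\neq W_{B'}$, since only $W_B$ meets $V_{j'}$. So $W_B+W_{B'}$ contains at least $p-1\geq2$ of the $V_i$, and has dimension $4$. Hence $W_B\cap W_{B'}=0$, and $W_B+W_{B'}$ contains every $V_i$ with $i\ne j,j'$. As $d\geq5$, it follows that any two of the $V_i$ span $N^*$, and $\dim N^*=4$. This excludes $p=5$, because $7$ does not divide $|\GL_4(5)|$.

So $p=3$. We claim that $W_B=W_j$ depends only on the class $\Delta_j$ missed by $B$. For $u=9$ this holds because $b'=5$. For $u=3$, four disjoint lines of $\PG(3,3)$ with two common transversals form a regulus. If the claim failed, then by transitivity any four of the five $V_i$ would form a regulus. This is impossible, since three lines determine a regulus.

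The sets $B\cap\Delta_i$ are lines of the affine plane $\Delta_i$, and all directions occur. So the points $P_{ij}=V_i\cap W_j$, for $j\ne i$, are the four points of $V_i$. When $u=9$, the four points $P_{ij}$ of $W_j$ satisfy a unique linear relation, and it involves all of them because $G_B$ permutes them transitively. In both cases $K$ fixes every $P_{ij}$, so it acts by scalars on each $V_i$ and each $W_j$, and hence on $N^*$.

A Sylow $2$-subgroup of $G_{\Delta_1}$ is transitive on the points of $V_1$. So it contains an element $h$ that has order $4$ on $V_1$. Then $z=h^2$ acts as $-1$ on $V_1$, and so fixes every class. Thus $z\in K$, and $z$ acts as $-1$ on $N^*$.

If $u=9$, then $h$ acts as $\pm1$ on the $1$-dimensional kernel of the sum map $\bigoplus_{i\neq1}P_{i1}\to W_1$. So $z$ acts trivially on this kernel, a contradiction.

If $u=3$, let $B$ miss $\Delta_1$, and consider the $81$ sets that consist of one $N_B$-orbit from each class other than $\Delta_1$. The nine $N$-orbits on these sets form an affine plane. The element $z$ acts on this plane with linear part $-1$, so it has exactly one fixed point. The $N$-orbits of blocks missing $\Delta_1$ form an $h$-invariant subset of size $\la/3\in\{2,3\}$. Since $h$ is a $2$-element, $z=h^2$ fixes this subset pointwise, a contradiction.
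\end{proof}

\begin{lemma}\label{l:K1}
If $K=1$, then $D$ is affine.
\end{lemma}

\begin{proof}
Suppose instead that $G\cong D$ is almost simple. Then $cr$ divides $|G_\Delta|$, and $G_\Delta$ has a primitive quotient of degree $c$.

Suppose first that $G\geq A_d$. If $d\geq11$, then $c\leq10(d-1)+1<\binom{d-1}3$. So $c=d-1$ or $c=\binom{d-1}2$, by \cite[Theorems 5.2A and 5.2B]{DM}. Then $n$ divides $\gcd(c-1,d-1)\leq2$, whereas $n>2$ for all these entries. If $d\leq10$, the two conditions above leave only $S_6$ for $(6,6,15)$ with $\la=8$, and $A_8$ for $(15,8)$ with $\la=6$. In the first case $|G_B|=15$, and $S_6$ has no subgroup of this order. In the second, $G_\alpha\cong\PSL_3(2)$ lies in a subgroup $\AGL_3(2)$. This gives a mirror with entry $(8,15)$, which is treated below.

Now suppose that $G\not\geq A_d$. Among the groups of degree $d$ listed in \cite{RD}, those for which $cr$ divides $|G_\Delta|$ have socle as in Table~\ref{t:K1}.

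\begin{table}[ht]
\caption{Groups with $cr$ dividing $|G_\Delta|$}\label{t:K1}
\begin{tabular}{|l|l|}
\hline
I&$M_{11}$ for $(16,11)$; \ $M_{22}$ for $(15,22)$; \ $M_{23}$ for $(45,23)$; \ $\PSL_2(25)$ for $(6,26)$;\\
&$\Sp_6(2)$ for $(10,28)$; \ $\Sp_8(2)$ for $(18,120)$; \ $A_9$ for $(8,36)$; \ $A_{14}$ for $(16,91)$;\\
&$A_{20}$ for $(22,190)$ and $(28,190)$\\ \hline
II&$A_8$ for $(10,28)$; \ $M_{12}$ for $(12,12,27)$; \ $\Sp_6(2)$ for $(8,36)$, $\la\in\{8,9,10\}$;\\
&$\PSL_3(3)$ for $(4,13)$, $\la=9$; \ $A_8$ for $(8,15)$, $\la=6$\\ \hline
\end{tabular}
\end{table}

In part I, $G_\Delta$ has no primitive quotient of degree $c$. In part II, the group $A_8$ of degree $28$ has a subdegree $12$, which is not divisible by $n=9$. For $M_{12}$ the group $L$ is $3$-transitive, contrary to Lemma~\ref{l:orb}(c). The group $\Sp_6(2)$ has no subgroup of index $b\in\{384,432,480\}$.

Let $G=\PSL_3(3)$. Then $\mathcal P$ is the set of flags of $\PG(2,3)$, and $|G_B|=72$. Grouping flags by their points, or by their lines, gives two invariant partitions with $s=9$. So $G_B$ has an orbit of nine points and an orbit of nine lines. By its order, $G_B$ fixes a point or a line, and by duality we may assume a line. The nine lines meet this line in three points, so $G_B$ fixes the fourth. Hence $G_B$ lies in a Borel subgroup. This has order $108$, which is not divisible by $72$.

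Finally let $G=A_8=\GL_4(2)$, with $\C$ the point set of $\PG(3,2)$. Again $|G_B|=72$. A Sylow $3$-subgroup has orbits of lengths $3,3,9$ on $\C$. So the classes meeting $B$ form a hyperbolic quadric, and $G_B=\mathrm O_4^+(2)$. The group $G_\Delta=\AGL_3(2)$ has three conjugacy classes of subgroups of index $8$.

If $G_\alpha=2^3{:}7{:}3$, then $G_{\alpha,B}$ has order $4$ and fixes two points of $\Delta$. So it lies in $O_2(G_\Delta)$, which consists of transvections with centre $\Delta$. But $\mathrm O_4^+(2)$ contains no transvection with singular centre.

If $G_\alpha$ is a Levi subgroup, then the class $\Delta$ is identified with the eight hyperplanes not through the projective point $\Delta$. Four of these are polar to singular points and four to nonsingular points. By Witt's theorem, $G_{B,\Delta}$ has two orbits of length $4$ on them. This contradicts $\ell=2$.

Otherwise $G_\alpha$ fixes one of the eight letters. We use the standard model of $\PG(3,2)$ as an $A_8$-orbit of fifteen Steiner systems $S(3,4,8)$, any two of which share exactly one partition of the letters into two quadruples. The points of $\D$ are the pairs $(z,S)$, with $z$ a letter and $S$ a system.

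The group $G_B$ preserves a partition $\{a_1,a_2,a_3\},\{c_1,c_2,c_3\},\{w,w'\}$ of the letters. The quadruples through $w$ and $w'$ identify the fifteen systems with the perfect matchings of the other six letters. The quadric consists of the nine matchings $S_{ij}$ whose only edge between the two triples is $a_ic_j$. By the mirror parameters $B$ involves six letters, so $B$ consists of the pairs $(a_i,S_{ij})$ and $(c_j,S_{ij})$.

Let $\alpha=(a_1,S_{11})$. Let $\Gamma$ consist of the pairs $(z,S)$, with $z\neq a_1$ and $S\neq S_{11}$, such that $z$ and $a_1$ lie in a quadruple common to $S$ and $S_{11}$. Then $|\Gamma|=42$, so Lemma~\ref{l:orb}(a) requires $|B\cap\Gamma|=6$. We count directly, for $i,j\neq1$.
\begin{itemize}
\item The system $S_{1j}$ shares $\{a_1,c_1,c_2,c_3\}$ with $S_{11}$, and contributes one point.
\item The system $S_{i1}$ shares $\{a_1,a_2,a_3,c_1\}$ with $S_{11}$, and contributes two points.
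\item The matchings $S_{ij}$ and $S_{11}$ are disjoint. So their common partition separates $w$ from $w'$, and hence $a_i$ from $c_j$. Thus $S_{ij}$ contributes one point.
\end{itemize}
So $|B\cap\Gamma|=2+4+4=10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $K=1$, then by Lemma~\ref{l:K1} the orbits of $\Soc(G)$ form a mirror with nontrivial kernel. So we may assume that $K\neq1$. Lemmas~\ref{l:prim}--\ref{l:u2} then show that $\D$ is as in (c) or (d), unless its parameters are among those set aside, which are cases (b) and (e). Section~\ref{s:ex} provides examples in cases (b)--(e).
\end{proof}

\section{Fermat primes}\label{s:fermat}

\begin{proof}[Proof of Theorem~\ref{t:fermat}]
Assume Hypothesis~\ref{h} with $q=2^e\geq4$ and $\la=q+1$. Then $t=\la$ and $r=\la^2$. Since $k=xyt+x+y+1$, the prime $\la$ divides $x+y+1\leq xy+2\leq\la+1$. So $x+y=q$ and $xy=q-1$. Hence $\{c,d\}=\{q^2,q+2\}$ for every invariant partition. As $q+2$ does not divide $q^2$, the groups $L$ and $D$ are primitive.

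We use two observations. First, $\la^2$ does not divide $|\GL_{2e}(2)|$, because $2$ has order $2e$ modulo $\la$. Second, a primitive group of degree $q^2$ with order divisible by $\la$ is affine or contains $A_{q^2}$. Indeed, a group in product action of this degree has order prime to $\la$. By Guralnick's classification of subgroups of prime power index \cite{Gur}, an almost simple group of degree $q^2$ has socle $A_{q^2}$ or $\PSL_2(q^2-1)$. The latter cannot occur, since $q^2-1$ is not a prime power.

Suppose that $c=q+2$, so that $\ell=2$. As $c$ is not a prime power and $c\ne28$, the socle of $L$ is $2$-transitive. If $K\neq1$, then Proposition~\ref{p:N} gives $\la\mid u$, and so $s\leq\la$. But $s=q\la/2>\la$. Hence $K=1$, and $\la^2$ divides $|D|$. By the two observations, $G\geq A_{q^2}$. But then $G_\Delta$ has no primitive quotient of degree $q+2$.

So every invariant partition has $c=q^2$, $d=\la+1$ and $\ell=q$. In particular $\C$ has no mirror. Since $\la^2$ divides $|G|$ but not $d!$, the prime $\la$ divides $|K|$. By Lemma~\ref{l:orb}(c), $L$ does not contain $A_c$, so $L$ is affine. The translation group $N$ is a $2$-group, and $u\mid\la$ gives $u=1$.

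We now apply Proposition~\ref{p:aff}(b). Alternative (i) fails by the first observation, and (ii) fails because $d$ is not a prime power. Alternative (iii) fails because there is no mirror, and (iv) fails because $\la$ divides $|K|$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CP} P. J. Cameron and C. E. Praeger, Constructing flag-transitive, point-imprimitive designs, \emph{J. Algebraic Combin.} 43 (2016), 755--769.
\bibitem{CZ} A. R. Camina and P.-H. Zieschang, On the normal structure of flag transitive automorphism groups of $2$-designs, \emph{J. London Math. Soc.} (2) 41 (1990).
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{DLPX} A. Devillers, H. Liang, C. E. Praeger and B. Xia, On flag-transitive $2$-$(v,k,2)$ designs, \emph{J. Combin. Theory Ser. A} 177 (2021).
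\bibitem{DP1} A. Devillers and C. E. Praeger, On flag-transitive imprimitive $2$-designs, \emph{J. Combin. Des.} 29 (2021); arXiv:2007.10613.
\bibitem{DP2} A. Devillers and C. E. Praeger, Analysing flag-transitive point-imprimitive $2$-designs, \emph{Algebr. Comb.} 6 (2023), 1041--1055.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{GM} M. Galici and A. Montinaro, The flag-transitive and point-imprimitive symmetric $(v,k,\la)$ designs with $v<100$, arXiv:2510.25360.
\bibitem{Gur} R. M. Guralnick, Subgroups of prime power index in a simple group, \emph{J. Algebra} 81 (1983), 304--311.
\bibitem{HM} D. G. Higman and J. E. McLaughlin, Geometric $ABA$-groups, \emph{Illinois J. Math.} 5 (1961), 382--397.
\bibitem{MS} J. Mandi\'c and A. \v Suba\v si\'c, Flag-transitive and point-imprimitive symmetric designs with $\la\leq10$, \emph{J. Combin. Theory Ser. A} 189 (2022).
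\bibitem{M1} A. Montinaro, On the symmetric $2$-$(v,k,\la)$ designs with a flag-transitive point-imprimitive automorphism group, \emph{J. Algebra} 653 (2024), 54--101; arXiv:2212.08893.
\bibitem{M2} A. Montinaro, The Higman--McLaughlin theorem for the flag-transitive $2$-designs with $\la$ prime, arXiv:2504.11407.
\bibitem{RD} C. M. Roney-Dougal, The primitive permutation groups of degree less than 2500, \emph{J. Algebra} 292 (2005), 154--183.
\end{thebibliography}

\end{document}
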